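\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\mb}{\bar\mu}
\newcommand{\mt}{\tilde m}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\begin{document}

\begin{center}
{\Large\bf $W$- and $Z$-Boson Interactions with Bilinear\\[2mm]
$R$-Parity Violation: An Optimal Neutrino-Mass\\[2mm]
Bound and Its Exception}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\noindent
In supersymmetry with bilinear $R$-parity violation, the non-standard couplings
of the $W$ and $Z$ bosons to leptons are usually taken to vanish with the
neutrino mass. We determine how far this is true. Without a seesaw expansion,
and for complex parameters, we prove that the anomalous $Z$ coupling to charged
leptons is at most $2r\,m_\nu/m_C$, up to an explicit factor close to one. Here
$m_\nu$ is the tree-level neutrino mass, $m_C$ is the lighter chargino mass, and
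$r\le1$ unless the bino and wino masses partly cancel in the photino mass. The
constant 2 is optimal. At zero photino mass the neutrinos are massless but the
couplings are not standard, and we give them exactly. For heavy scalars we obtain
the one-loop neutrino mass matrix on this branch in closed form, up to a shift of
the photino mass. It reproduces the oscillation data with bilinear terms alone,
contrary to a no-go result for split supersymmetry, and it ties the flavour
pattern of the $Z$ couplings to those data. Muon--electron conversion can then
reach its present limit, more than nine orders of magnitude above the bound for
gaugino masses of equal sign. The branch needs fine tuning, which we quantify.

\section{Introduction}

The bilinear terms $\varepsilon_i\hat H_u\cdot\hat L_i$ and the sneutrino vacuum
expectation values (vev's) $w_i$ mix the leptons with the gauginos and
higgsinos~\cite{HS}. One neutrino becomes massive at the tree level, and the
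couplings of the $W$ and $Z$ bosons depart from those of the Standard Model (SM).
Nowakowski and Pilaftsis~\cite{NP} showed that both effects are governed by the
alignment vector
\begin{equation}\label{Lam}
\Lambda_i=\mu w_i^*-v_0\,\varepsilon_i ,
\end{equation}
where $v_0$ is the vev of $H_d$. They worked in the seesaw approximation with
$M_1\simeq M_2/2$, and concluded that the non-SM couplings disappear when the
neutrino is massless. Bisset, Kong, Macesanu and Orr~\cite{BKMO} later treated
large bilinear terms, numerically and in part analytically. With neutrino masses
below an eV, the correlation forces a very precise alignment~\cite{CCH,Barbier}
and leaves no visible effect in the gauge couplings. A similar conclusion for
$\mu\to e\gamma$ was reached in~\cite{CGR}.

The tree-level mass is, however, also proportional to the photino mass parameter
$M_\gamma$~\cite{BGNN}. Bajc and Di Luzio~\cite{BD} pointed out, in an $SU(5)$
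model, that $M_\gamma\to0$ suppresses it, and that no symmetry appears in this
limit. The zero is therefore known. To our knowledge, the gauge couplings at this
zero have not been worked out, nor has it been shown that realistic neutrino
masses can arise there. Loops are decisive for the second question, as they are in
singlet models whose tree-level masses cancel~\cite{Pil}. The general one-loop
diagrams were studied in~\cite{loops}. For heavy scalars (split
supersymmetry~\cite{split}), it was concluded in~\cite{CP,DFM} that bilinear terms
alone cannot give both the solar and the atmospheric mass. Trilinear
couplings~\cite{CP}, light Higgs doublets~\cite{DFM} or non-renormalizable
operators~\cite{DK} have been invoked instead.

We obtain three results. First, the correlation of~\cite{NP} becomes an exact
inequality with an optimal constant, Eq.~(\ref{bound}). Second, the correlation
fails at the tree level precisely when $M_\gamma=0$, where the couplings are given
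by Eq.~(\ref{branch}). Third, this branch survives radiative corrections. Its
one-loop mass matrix, Eqs.~(\ref{mloop}) and~(\ref{Theta}), fits the oscillation
data while $\mu\to e$ transitions are as large as experiment allows.

Section~2 defines the model and Section~3 treats its mass matrices. The first two
results are derived in Section~4 and the third in Section~5. Section~6 discusses
the constraints, Section~7 gives a numerical example, and Section~8 concludes. The
loop calculation is in the Appendix.

\section{The $R$-parity violating SUSY model}

\subsection{Superpotential}

We collect $\hat H_d$ and the lepton doublets into $\hat L_\alpha$,
$\alpha=0,e,\mu,\tau$. With $A\cdot B=A^1B^2-A^2B^1$ for doublets, the relevant
terms are
\begin{equation}
W=\mu_\alpha\,\hat H_u\cdot\hat L_\alpha
+\tfrac12\lambda_{\alpha\beta k}\,\hat L_\alpha\cdot\hat L_\beta\,\hat E_k
+\lambda'_{\alpha k}\,\hat L_\alpha\cdot\hat Q_k\,\hat D_k .
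\end{equation}
In the bilinear model $\mu_\alpha=(\mu,\varepsilon_i)$, and the only Yukawa
couplings are $\lambda_{0jk}=-\lambda_{j0k}=h_k\delta_{jk}$ and $\lambda'_{0k}$.
The vev's are $\langle\tilde\nu_\alpha\rangle=v_\alpha/\sqrt2$, with
$v_\alpha=(v_0,w_i)$, and $\langle H_u^0\rangle=v_u/\sqrt2$. We take $\mu$, $v_0$
and $v_u$ positive and allow complex gaugino masses $M_1$ and $M_2$. Further,
\begin{equation}
v_d^2=\sum_\alpha|v_\alpha|^2,\quad v^2=v_u^2+v_d^2,\quad
\tan\beta=\frac{v_u}{v_d},\quad \mb^2=\sum_\alpha|\mu_\alpha|^2 .
\end{equation}
The letters $s$, $c$, $t$ denote the sine, cosine and tangent of $\theta_w$. The
photino $\tilde\gamma=c\tilde B+s\tilde W^3$ has the mass parameter
\begin{equation}
M_\gamma=c^2M_1+s^2M_2 .
\end{equation}

\subsection{The scalar potential}

The tree-level results hold for any scalar spectrum. For the explicit loop
calculation we take the scalars to be heavy. The five doublets
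$(\tilde L_\alpha,\,i\tau_2H_u^*)$ have a Hermitian mass matrix $\cM^2$, with four
eigenvalues of order $\mt^2$ and one at the weak scale. The light eigenvector is
$V=(v_\alpha,v_u)/v$. The singlet sleptons and the squarks have
flavour-independent masses $m_E,m_Q,m_D\sim\mt$. The gaugino masses, the
$\mu_\alpha$ and the trilinear soft terms are at most of order $M\ll\mt$.

We call the spectrum \emph{degenerate} if the heavy Higgs doublet and all
sfermions have mass $\mt$ in the $R$-conserving limit, and the only $R$-violating
soft terms are the bilinears $\cM^2_{iu}$. The condition $\cM^2V=0$ then gives
\begin{equation}\label{soft}
\cM^2_{ij}=\mt^2\delta_{ij},\qquad \cM^2_{i0}=0,\qquad
\cM^2_{iu}=-\mt^2\,w_i/v_u .
\end{equation}
Thus $w_i$ and $\varepsilon_i$, or equivalently $w_i$ and $\Lambda_i$, are
independent parameters.

\section{Mass matrices}

In Sections~3 and~4 we neglect the charged-lepton masses, but make no expansion in
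$\varepsilon_i$ or $w_i$. We rotate the $\hat L_\alpha$ so that only one doublet
has a $\mu$ term, and only this doublet and one other have vev's. The remaining
two doublets do not mix and have SM couplings. After phase rotations, the mass
matrices depend on three non-negative numbers,
\begin{equation}
u=M_W\sin\beta,\qquad a^2+b^2=M_W^2\cos^2\beta,\qquad
a\mb=\frac g2\sqrt{|\vec\Lambda|^2+|\vec\varepsilon\times\vec w^{\,*}|^2}\, .
\end{equation}
In particular, $a=0$ if and only if $\vec\Lambda=0$.

\subsection{Neutralino--neutrino mixing}

In the basis $(\nu,\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$ the mass matrix
is
\begin{equation}\label{M0}
\cM_0=\begin{pmatrix}
0&-ta&a&0&0\\
-ta&M_1&0&-tb&tu\\
a&0&M_2&b&-u\\
0&-tb&b&0&-\mb\\
0&tu&-u&-\mb&0
\end{pmatrix}.
\end{equation}
Its two smallest singular values are called $m_\nu$ and $m_N$. For $a\neq0$ the
first row and column can be used to eliminate $b$ and $u$. This gives the known
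determinant~\cite{BGNN}
\begin{equation}\label{det}
\det\cM_0=a^2\mb^2M_\gamma/c^2 .
\end{equation}

When the determinant is non-zero, the inverse has a simple form. Put
\begin{equation}
\rho=\frac{c^2M_1}{M_\gamma},\qquad K=2ub,\qquad \Delta=M_2\mb-K .
\end{equation}
Direct multiplication shows that
\begin{equation}\label{inv}
\cM_0^{-1}=\begin{pmatrix}A/a^2&k^T/a\\ k/a&G\end{pmatrix},
\end{equation}
where
\begin{gather}
\mb A=(1-\rho)K-\rho\Delta,\qquad
k^T=\Big(-\frac{1-\rho}{t},\ \rho,\ -\frac u\mb,\ \frac b\mb\Big),\nonumber\\
G=\frac1{M_\gamma}\begin{pmatrix}c^2&sc\\ sc&s^2\end{pmatrix}\oplus
\frac{-1}{\mb}\begin{pmatrix}0&1\\1&0\end{pmatrix}.\label{AkG}
\end{gather}

The amount of cancellation in $M_\gamma$ is measured by
\begin{equation}\label{r}
r=\sqrt{|\rho|^2+|1-\rho|^2}
=\frac{\sqrt{c^4|M_1|^2+s^4|M_2|^2}}{|M_\gamma|}\ \ge\ \frac1{\sqrt2}\, .
\end{equation}
If $\phi$ is the relative phase of $M_1$ and $M_2$, then $r\le1$ for
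$\cos\phi\ge0$, and $r^2\le1/(1+\cos\phi)$ otherwise.

\subsection{Chargino--charged lepton mixing}

With rows $(l,\tilde W^-,\tilde H_d^-)$ and columns $(\tilde W^+,\tilde H_u^+)$,
the mass matrix and its normalized left null vector are
\begin{equation}\label{Mp}
\cM_+=\begin{pmatrix}\sqrt2a&0\\ M_2&\sqrt2u\\ \sqrt2b&\mb\end{pmatrix},\qquad
y=\frac1D\begin{pmatrix}\Delta\\-\sqrt2a\mb\\2au\end{pmatrix}.
\end{equation}
The vector $y$ is the light left-handed lepton; an equivalent expression appears
in~\cite{BKMO}. Its entries are the $2\times2$ minors of $\cM_+$, so the
Cauchy--Binet formula gives
\begin{equation}\label{D}
D^2=|\Delta|^2+2a^2(\mb^2+2u^2)=m_C^2\,m_{C'}^2 ,
\end{equation}
where $m_C\le m_{C'}$ are the chargino masses.

The norm of each column lies between $m_C$ and $m_{C'}$. Also, $m_C$ is at most
the norm of the matrix left after deleting the $\tilde W^-$ row. For
$\tan\beta\ge1$ we have $2(a^2+b^2)\le M_W^2$, and these two facts give
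\begin{equation}\label{chineq}
m_{C'}^2\ge\mb^2+2u^2,\qquad \min(|M_2|^2,\mb^2)\ge m_C^2-M_W^2 .
\end{equation}

\section{The $W$- and $Z$-boson interactions}

\subsection{General expressions}

We normalize the couplings as in~\cite{NP}. For the charged leptons,
\begin{equation}
\cL_Z=\frac g{2c}Z^\mu\,\bar l_i\gamma_\mu
\Big\{\big[(1-2s^2)\delta_{ij}+\eta_{ij}\big]P_L-2s^2\delta_{ij}P_R\Big\}l_j .
\end{equation}
The doublets $l$ and $\tilde H_d^-$ have the same isospin, so only the wino
component of $y$ changes this coupling. Hence
\begin{equation}\label{eta}
\eta_{ij}=\eta\,n_i^*n_j,\qquad \eta=|y_W|^2=\frac{2a^2\mb^2}{D^2},
\end{equation}
where $\vec n$ is a unit vector. For small $R$-parity violation,
$\vec n=\vec\Lambda/|\vec\Lambda|$.

Let $x$ be the lightest neutral state of (\ref{M0}), so that
$\cM_0x=m_\nu x^*$ and $|x|=1$. Relative to the SM, its $Z$ coupling is
$1-\eta_\nu$ and its $W$ coupling to $y$ is $B$, with
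\begin{equation}\label{nuB}
\eta_\nu=|x_B|^2+|x_W|^2+2|x_u|^2,\qquad
B=y_l^*x_\nu+y_d^*x_d+\sqrt2\,y_W^*x_W .
\end{equation}

\subsection{The neutrino-mass bound}

In this subsection we assume
\begin{equation}\label{hyp}
M_\gamma\ne0,\qquad \tan\beta\ge1,\qquad m_C\ge100\ {\rm GeV},\qquad
\zeta\equiv\frac{r\,m_\nu}{m_C}<\frac18 .
\end{equation}
We use $M_W\le80.4$~GeV and $0.22\le s^2\le0.24$. The case $a=0$ is trivial, so
let $a>0$.

By (\ref{chineq}), $|M_2|$ and $\mb$ exceed $0.59\,m_C$, and
$M_W^2/\mb^2\le1.83$. We insert these bounds into (\ref{AkG}), together with
$1/|M_\gamma|=|1-\rho|/(s^2|M_2|)$ and $2r^2\ge1$. This gives
\begin{equation}\label{kG}
|k|^2\le\frac{r^2}{t^2}+\frac{M_W^2}{\mb^2}\le(2.7\,r)^2,\qquad
\|G\|=\max\Big(\frac1{|M_\gamma|},\frac1\mb\Big)\le\frac{8r}{m_C}\, .
\end{equation}

Write $x=(x_\nu,x_h)$. The last four components of $x=m_\nu\cM_0^{-1}x^*$ imply
\begin{equation}\label{xh}
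|x_h|\le\frac{m_\nu|k|\,|x_\nu|}{a\,(1-8\zeta)}\, ,
\end{equation}
so $x_\nu\neq0$. Inserting (\ref{xh}) into the first component yields
\begin{equation}\label{a2}
a^2\le m_\nu|A|+\frac{m_\nu^2|k|^2}{1-8\zeta}\, .
\end{equation}

It remains to bound $A$. The Cauchy--Schwarz inequality and $|\Delta|\le D$ give
$\mb|A|\le r\sqrt{D^2+K^2}$. Since $\mb\le m_{C'}$ and $2b^2\le M_W^2\le m_C^2$,
we have $\mb^2K^2\le2u^2D^2$. Therefore
\begin{equation}
\mb^2|A|\le rD\sqrt{\mb^2+2u^2}\le rD\,m_{C'}=\frac{rD^2}{m_C}\, .
\end{equation}
Now multiply (\ref{a2}) by $2\mb^2/D^2$ and use $\mb/D\le1/m_C$. The result is
$\eta\le2\zeta+16\zeta^2/(1-8\zeta)$, that is,
\begin{equation}\label{bound}
\boxed{\ \eta\ \le\ \frac{2r\,m_\nu}{m_C}\ \frac1{1-8\zeta}\, ,\qquad
|\eta_{ij}|\le\frac\eta2\quad(i\neq j).\ }
\end{equation}

The constant 2 cannot be lowered. For $\mb,|M_1|\to\infty$ and $a\ll|M_2|$ one has
$r\to1$, $m_C\to|M_2|$, $m_\nu\to a^2/|M_2|$ and $\eta\to2a^2/|M_2|^2$, which
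saturates the bound. Equation~(\ref{bound}) contains neither $\mu$ nor
$\tan\beta$. It also holds when the lightest neutralino is so light that the
seesaw expansion fails.

The neutrino couplings obey a similar bound. The first column of $\cM_0$ has norm
$a/c$, and all singular values other than $m_\nu$ are at least $m_N$. Hence
$|x_h|\le a/(c\,m_N)$. Multiplying this by (\ref{xh}) gives
\begin{equation}
|x_h|^2\le\frac{3.1\,r\,m_\nu}{(1-8\zeta)\,m_N}\, .
\end{equation}
The corresponding part of $y$ satisfies
$|y_h|^2=\eta\,(1+2u^2/\mb^2)\le4.66\,\eta$. From (\ref{nuB}) we have
$\eta_\nu\le2|x_h|^2$ and
$\big|1-|B|\big|\le|x_h|^2+|y_h|^2+\sqrt2\,|x_h||y_h|$. It follows that
\begin{equation}\label{bound2}
\max\big(\eta_\nu,\ \big|1-|B|\big|\big)\ \le\ 8\eta
+\frac{7\,r\,m_\nu}{(1-8\zeta)\,m_N}\, .
\end{equation}

\subsection{Vanishing photino mass}

By (\ref{det}), $m_\nu$ vanishes in exactly two cases. If $a=0$, the leptons do
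not mix and their couplings are those of the SM. This is the case considered
in~\cite{NP}. The other case is $a\neq0$ and $M_1=-t^2M_2$. For $M_2\ne0$ the null
vector of (\ref{M0}) is then a mixture of the neutrino with a pure photino,
\begin{equation}
x=\frac{(sM_2,\ -ca,\ -sa,\ 0,\ 0)^T}{\sqrt{s^2|M_2|^2+a^2}}\, .
\end{equation}
Equations~(\ref{eta}) and~(\ref{nuB}) now give, without further approximation,
\begin{equation}\label{branch}
\eta=\frac{2a^2\mb^2}{D^2},\qquad
\eta_\nu=\frac{a^2}{s^2|M_2|^2+a^2},\qquad
|B|^2=\frac{s^2\,|\Delta^*M_2+2a^2\mb|^2}{D^2\,(s^2|M_2|^2+a^2)}\, .
\end{equation}
All three neutrinos are massless, and $a$ can take any value up to $M_W\cos\beta$.
For $|M_2|,\mb\gg M_W$ the three deviations stand in a ratio fixed by the weak
angle,
\begin{equation}\label{ratio}
\eta_\nu\ :\ \eta\ :\ (1-|B|^2)\ =\ 1\ :\ 2\sin^2\theta_w\ :\ \cos2\theta_w .
\end{equation}

\section{Radiative neutrino masses}

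We now restore the charged-lepton masses and count $M_\gamma$ as a quantity of
one-loop order.

\subsection{One violated lepton number}

Suppose that two of the three lepton numbers are conserved. The corresponding
neutrinos are then exactly massless. Let $x_\gamma$ be the photino component of
the third state, so that $|x_\gamma|^2=\eta_\nu\neq0$. Its mass is
\begin{equation}
x_\gamma^2M_\gamma+{\cal O}(M_\gamma^2)+\mbox{loop corrections}.
\end{equation}
The linear term is invertible, so the condition of zero mass determines $M_\gamma$
recursively at each loop order. The branch (\ref{branch}) is therefore displaced
but not removed at any order of perturbation theory, whatever the scalar spectrum.
In this case the observed neutrino masses must have another source.

\subsection{The one-loop mass matrix}

We turn to three flavours and heavy scalars. For four-vectors we write
$p\cdot q=\sum_\alpha p_\alpha q_\alpha$. At $M_\gamma=0$ the three massless states
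have components $p_\alpha$ along $\nu_\alpha$ and $x_\gamma$ along
$\tilde\gamma$, where
\begin{equation}\label{null}
\sum_\alpha p_\alpha\mu_\alpha=0,\qquad
x_\gamma(p)=-\frac{g\;p\cdot v^*}{2sM_2}\, .
\end{equation}
Let $q$ denote a state in the two-dimensional subspace with $x_\gamma=0$. The
Appendix evaluates all one-loop diagrams that connect $q$ to an arbitrary massless
state $p$. Up to terms of order $v^2M/\mt^2$, and to all orders in $\varepsilon_i$
and $w_i$, their sum is
\begin{equation}\label{mqp}
m(q,p)=\frac{e\,x_\gamma(p)}{16\pi^2}\,S(q),
\end{equation}
with
\begin{align}
S(q)={}&-g^2v_u\,\cL_{u\alpha}q_\alpha
+\sqrt2\,q_\alpha\lambda_{\alpha\beta k}
\Big(\delta_{\beta\gamma}\ln\frac{m_E^2}{\mt^2}-\cL_{\beta\gamma}\Big)m^*_{\gamma k}
\nonumber\\
&+\sqrt2\,q_\alpha\lambda'_{\alpha k}\,m^*_{d_k}\ln\frac{m_D^2}{m_Q^2}
+\frac{2\sqrt2}{g\,v^2}\,q_\alpha m_{\alpha k}\big[X\varphi(X)\big]_{Wk}\, .
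\label{S}
\end{align}
The matrix $\cL$ equals $\ln(\cM^2/\mt^2)$ on the heavy doublets and zero on $V$.
The lepton and quark masses are
$m_{\beta k}=\lambda_{\alpha\beta k}v_\alpha/\sqrt2$ and
$m_{d_k}=\lambda'_{\alpha k}v_\alpha/\sqrt2$. The matrix $X=\cC^T\cC^*$ is built
from the full charged mass matrix
\begin{equation}
\cC=\begin{pmatrix}M_2&gv_u/\sqrt2&0\\
gv_\alpha^*/\sqrt2&\mu_\alpha&m_{\alpha k}\end{pmatrix},
\end{equation}
whose columns $(\tilde W^+,\tilde H_u^+,E_k)$ are labelled $W,H,k$. Finally,
\begin{equation}\label{phi}
\varphi(z)=\frac{z-4M_W^2}{z-M_W^2}\,\ln\frac z{M_W^2}\, .
\end{equation}
By (\ref{mqp}), the one-loop mass matrix vanishes on the subspace $x_\gamma=0$. Its
rank is therefore at most two.

We evaluate (\ref{S}) for the degenerate spectrum, to lowest order in
$\varepsilon_i$ and $w_i$. Then $p\cdot v^*=\sum_ip_i\Lambda_i/\mu$. The logarithms
of $m_E$, $m_Q$ and $m_D$ drop out. To first order in $w_i$ one has
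$\cL=\cM^2/\mt^2-1+VV^\dagger$, and (\ref{soft}) gives
\begin{equation}
\cL_{ui}=-\frac{w_i^*\cos^2\beta}{v_u},\qquad
\cL_{0i}=\frac{w_i^*\cos\beta}{v}\, .
\end{equation}
The other entries follow from Hermiticity or vanish. With the lepton masses $m_k$,
we have $m_{jk}=m_k\delta_{jk}$ and $m_{0k}=-m_kw_k/v_0$, so that
\begin{equation}
X_{Wk}=0,\qquad X_{WH}=\frac g{\sqrt2}(M_2v_u+\mu v_0),\qquad
X_{Hk}=-\frac{m_k\Lambda_k}{v_0}\, .
\end{equation}
First-order perturbation theory in $X_{Hk}$, with $m_k\ll m_C$, gives
\begin{equation}
\big[X\varphi(X)\big]_{Wk}=X_{WH}X_{Hk}\,\Phi,\qquad
\Phi=\frac{\varphi(m_{C'}^2)-\varphi(m_C^2)}{m_{C'}^2-m_C^2}\, .
\end{equation}
Writing $y_k^2=2m_k^2/v^2$, we find $S(q)=\sum_kq_kS_k$ with
\begin{equation}\label{Sk}
S_k=(g^2\cos^2\beta+y_k^2)\,w_k^*-y_k^2\,(\mu+M_2\tan\beta)\,\Phi\,\Lambda_k .
\end{equation}

Equation~(\ref{mqp}) fixes the mass matrix up to a multiple of
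$\Lambda_i\Lambda_j$. The tree-level term $M_\gamma x_\gamma(p)x_\gamma(p')$ has
this same form. The complete result at this order is thus
\begin{equation}\label{mloop}
\boxed{\ m_{ij}=\Lambda_i\Theta_j+\Theta_i\Lambda_j\, ,\ }
\end{equation}
\begin{equation}\label{Theta}
\Theta_k=\frac{g^2\,(M_\gamma+\Pi)}{8s^2\mu^2M_2^2}\,\Lambda_k
-\frac{g^2}{32\pi^2\mu M_2}\,S_k .
\end{equation}
The quantity $\Pi$ is a one-loop shift of the photino mass. It does not depend on
$\Lambda_k$ or $w_k$. Indeed, the separate lepton numbers allow $m_{kk}$ to depend
only on the $R$-violating parameters of flavour $k$, while $\Pi$ is common to all
$k$. Only the sum $M_\gamma+\Pi$ enters, and we shall not need $\Pi$ itself.

The term $g^2\cos^2\beta\,w_k^*$ in (\ref{Sk}) explains why the no-go result
of~\cite{CP,DFM} does not apply. The effective theory of~\cite{DFM} couples the
bino and the wino to one and the same flavour vector. The heavy charged scalars
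split this vector into two, by an amount that stays finite as $\mt\to\infty$.

\subsection{Oscillation data}

Let $m^{\rm obs}=U^*{\rm diag}(m_1,m_2,m_3)\,U^\dagger$ have two non-zero masses
$m_a$ and $m_b$. The ordering and the phases are arbitrary. With $U_a$ and $U_b$
the corresponding columns of $U$, define the unit vectors
\begin{equation}\label{npm}
\vec n_\pm=\frac{\sqrt{m_a}\,U_a^*\pm i\sqrt{m_b}\,U_b^*}{\sqrt{m_a+m_b}}\, .
\end{equation}
Then $m^{\rm obs}=\frac12(m_a+m_b)(n_+n_-^T+n_-n_+^T)$. A quadratic form of rank
two factorizes uniquely into linear forms, up to their order and scale. Hence
$m=m^{\rm obs}$ if and only if, up to an irrelevant phase,
\begin{equation}\label{sol}
\vec\Lambda=|\vec\Lambda|\,\vec n_\pm,\qquad
\vec\Theta=\frac{m_a+m_b}{2|\vec\Lambda|}\,\vec n_\mp .
\end{equation}
This factorization is the one used for the minimal flavour seesaw in~\cite{GHHH}.

The coefficient of $w_k^*$ in (\ref{Sk}) is positive, so (\ref{sol}) can always be
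solved for the vev's. Choosing $M_\gamma=-\Pi$, we get
\begin{equation}\label{wsol}
w_k^*=\frac{y_k^2(\mu+M_2\tan\beta)\,\Phi\,\Lambda_k-32\pi^2\mu M_2\,\Theta_k/g^2}
{g^2\cos^2\beta+y_k^2}\, ,\qquad
\varepsilon_k=\frac{\mu w_k^*-\Lambda_k}{v_0}\, .
\end{equation}
The length $|\vec\Lambda|$, and with it $\eta=g^2|\vec\Lambda|^2/(2|\Delta|^2)$,
remains free as long as $\varepsilon_k/\mu$ and $w_k/v_0$ are small. The
oscillation data thus restrict the flavour pattern of $\eta_{ij}$, but leave its
size open.

The solution persists at higher orders. Let $R$ be the sum of the omitted terms:
further loops, higher powers of $\varepsilon_i$ and $w_i$, and powers of $1/\mt$.
Let $U_0$ be the third column of $U$, and consider
\begin{equation}
\Lambda\Theta^T+\Theta\Lambda^T+R=m^{\rm obs}+z\,U_0^*U_0^\dagger .
\end{equation}
The vectors $\vec\Lambda$ and $\vec\Theta$ are linearly independent. Varying them,
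even at fixed $|\vec\Lambda|$, produces every symmetric matrix $N$ with
$U_0^TNU_0=0$. The parameter $z$ supplies the one remaining direction. The
linearized equation is therefore always solvable, and $R$ can be absorbed order by
order. The lightest neutrino acquires the mass $|z|$, and $m_a$, $m_b$ can be
readjusted to keep the observed splittings.

\section{Laboratory and cosmological constraints}

\subsection{$\mu\to eee$ and $\mu$--$e$ conversion}

Tree-level $Z$ exchange gives the same expressions as in the type-III
seesaw~\cite{Abada},
\begin{align}
B(\mu\to eee)&=\big(\tfrac12-2s^2+3s^4\big)\,|\eta_{e\mu}|^2,\\
B(\mu N\to eN)&=\frac{2G_F^2m_\mu^5}{\Gamma_{\rm capt}}
\big[V^{(n)}-(1-4s^2)V^{(p)}\big]^2\,|\eta_{e\mu}|^2 .
\end{align}
The right-handed couplings that we neglected are proportional to
$m_em_\mu$~\cite{BKMO}. From~\cite{KKO} we take
$(V^{(p)},V^{(n)},\Gamma_{\rm capt})=(0.0161,\,0.0173,\,0.705\,\mu{\rm s}^{-1})$
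for aluminium and $(0.0974,\,0.146,\,13.07\,\mu{\rm s}^{-1})$ for gold. With
$s^2=0.231$,
\begin{equation}\label{rates}
\big(B_{eee},\ B_{\rm Al},\ B_{\rm Au}\big)=(0.20,\ 2.0,\ 8.0)\,|\eta_{e\mu}|^2 .
\end{equation}
The present limits are $B_{eee}<1.0\cdot10^{-12}$ and $B_{\rm Au}<7\cdot10^{-13}$.
Mu3e aims at $10^{-15}$--$10^{-16}$, and Mu2e and COMET at
$10^{-16}$--$10^{-17}$~\cite{Dev}. The gold limit gives
$|\eta_{e\mu}|<3.0\cdot10^{-7}$.

Suppose first that $\cos\phi\ge0$ and that the tree-level mass respects the
laboratory limit $m_\nu<0.5$~eV~\cite{KATRIN}. Then (\ref{bound}) gives
$|\eta_{e\mu}|\lesssim5\cdot10^{-12}$, and the $Z$-mediated rates satisfy
\begin{equation}\label{generic}
B_{eee}\lesssim5\cdot10^{-24},\qquad B_{\rm Al}\lesssim5\cdot10^{-23}.
\end{equation}
Conversely, a $Z$-mediated signal with $B_{\rm Al}\ge10^{-17}$ would need $r>400$,
and hence $M_1\simeq-t^2M_2$, unless the tree-level mass is cancelled by loops.

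On the branch of Section~5.3 the rates can saturate the gold limit, for which
\begin{equation}
B_{eee}=1.7\cdot10^{-14},\qquad B_{\rm Al}=1.7\cdot10^{-13}.
\end{equation}
These values exceed (\ref{generic}) by a factor of about $3\cdot10^9$.

\subsection{Lepton universality}

For the normal ordering we use the rounded values $m_2=8.7$~meV, $m_3=50$~meV,
$\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$ and
$0.44\le\sin^2\theta_{23}\le0.58$~\cite{NuFIT}. The triangle inequality applied to
(\ref{npm}) gives $|n_e|\ge0.075$ and $|n_\mu|\ge0.34$ for all phases. The gold
limit then implies $\eta\lesssim1.2\cdot10^{-5}$. Muon transitions are therefore
far more sensitive than universality tests.

If only $L_\tau$ is violated, as in Section~5.1, the muon limits do not apply.
Equation~(\ref{ratio}) then predicts the correlated tree-level shifts
\begin{equation}
\frac{\delta\Gamma(Z\to\tau\tau)}{\Gamma(Z\to\tau\tau)}=2.1\,\eta,\qquad
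\frac{\delta\Gamma(\tau\to l\nu\bar\nu)}{\Gamma(\tau\to l\nu\bar\nu)}=-1.2\,\eta,\qquad
\frac{\delta\Gamma_{\rm inv}}{\Gamma_{\rm inv}}=-1.4\,\eta .
\end{equation}
The neutrino mass does not limit $\eta$. The ceiling
$\eta\le2M_W^2\cos^2\beta/m_C^2$ is of order $10^{-3}$ for a TeV chargino and small
$\tan\beta$. Universality violation at this level, which in~\cite{NP} went with a
neutrino mass in the MeV range, is thus compatible with massless neutrinos.

\subsection{Cosmology}

A primordial baryon asymmetry can be protected by one conserved lepton
number~\cite{DR}. This condition holds in Section~5.1. The solution of Section~5.3
generically violates all three lepton numbers, and then calls for baryogenesis at
or below the weak scale.

\section{Numerical results}

The numbers below follow by substitution into the closed formulas. We take
$M_2=\mu=2$~TeV, $\tan\beta=2$, $g=0.65$ and $\eta=10^{-6}$, so that
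$M_1\simeq-0.6$~TeV. We use the normal ordering with $\theta_{23}=\pi/4$ and
$\delta_{CP}=\pi$, and choose the Majorana phase so that the vectors (\ref{npm})
are real. They are
\begin{equation}
(-0.349,\ 0.397,\ 0.849)\qquad{\rm and}\qquad(0.075,\ 0.894,\ 0.442).
\end{equation}
We direct $\vec\Lambda$ along the first. Then $|\vec\Lambda|=8.7\cdot10^3$~GeV$^2$
and $\Phi=2.6\cdot10^{-7}$~GeV$^{-2}$, and (\ref{wsol}) gives
\begin{equation}
\vec\varepsilon\simeq(28,\,-31,\,-67)\ {\rm GeV},\qquad
\vec w\simeq(-0.009,\,-0.084,\,14)\ {\rm MeV}.
\end{equation}
Both expansion parameters are small: $|\vec\varepsilon\,|/\mu\simeq0.04$ and
$|\vec w|/v_0\simeq10^{-4}$. The predictions are
\begin{equation}
B_{eee}=4\cdot10^{-15},\qquad B_{\rm Al}=4\cdot10^{-14},\qquad
B_{\rm Au}=1.5\cdot10^{-13}.
\end{equation}
Raising $\eta$ to $2.1\cdot10^{-6}$ saturates the gold limit.

The example is finely tuned. A change of $M_\gamma$ by 5~keV, or
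$2\cdot10^{-9}M_2$, shifts the neutrino masses by 10~meV. So does a change of
$w_\tau$ by $0.3\%$. Both tunings relax in proportion to $1/\eta$.

We add two power-counting estimates, which are not full calculations. The block of
the mass matrix with $x_\gamma=0$ is protected by a $U(2)$ flavour symmetry that
only $w_i$ and the lepton Yukawa couplings break. For $\mt\sim10^6$~GeV its leading
correction is of order $[y_\tau^2(1+\tan\beta)/16\pi^2]^2\,\eta_\nu M_2$. This
suggests a lightest neutrino mass below $10^{-4}$~eV. Also, $\mu\to e\gamma$ first
arises at one loop, with a branching ratio of order
$(\alpha/\pi)|\eta_{e\mu}|^2\sim10^{-16}$, well below the limit of
$1.5\cdot10^{-13}$~\cite{Dev}.

\section{Conclusions}

The correlation found in~\cite{NP} between the gauge couplings of leptons and the
neutrino mass holds at the tree level as the exact inequalities (\ref{bound}) and
(\ref{bound2}). For gaugino masses of equal sign, the first puts $Z$-mediated muon
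transitions beyond any planned experiment.

The correlation fails when the photino mass vanishes. The couplings then take the
form (\ref{branch}), and the neutrino masses are radiative. For heavy scalars the
one-loop matrix (\ref{mloop}) can equal any neutrino mass matrix of rank two, so
bilinear $R$-parity violation alone accounts for the oscillation data in split
supersymmetry. The same solution allows $\mu$--$e$ conversion at the present limit.
It predicts $B_{\rm Al}\simeq10\,B_{eee}$, a nearly massless lightest neutrino, and
$|M_1/M_2|\simeq\tan^2\theta_w$ up to loop corrections.

We have shown that this region exists, but have offered no mechanism that selects
it. The three-flavour fit has been established for heavy scalars only, and we have
not classified the accidental cancellations between tree and loop terms that may
occur elsewhere in parameter space.

\appendix
\section{Appendix}

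We derive (\ref{mqp}) and (\ref{S}) in the Landau gauge, with two-component
fermions and renormalization scale $\mt$. Wave-function corrections multiply
vanishing tree-level masses and do not contribute. Tadpoles only shift the vev's,
and at $M_\gamma=0$ there are three massless states for any vev's. We therefore
need only the chirality-flipping self-energy at zero momentum.

We use two standard results (see, e.g.,~\cite{Martin}). The terms
$\kappa_1\psi_1f\phi^*+\kappa_2\psi_2f'\phi+m\,ff'$ in the negative of the
Lagrangian induce the $\psi_1\psi_2$ mass
\begin{equation}
\frac{\kappa_1\kappa_2\,m^*}{16\pi^2}\,F(|m|^2,m_\phi^2),\qquad
F(z,z')=\frac{z\ln(z/\mt^2)-z'\ln(z'/\mt^2)}{z-z'}-1 .
\end{equation}
A vector boson of mass $M_V$ with couplings $g_1$ and $g_2$ induces
$3g_1g_2\,mF(|m|^2,M_V^2)/16\pi^2$, up to a scheme-dependent constant in $F$. We
omit the factor $1/16\pi^2$ below.

\paragraph{Vertices.}
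The Yukawa couplings of the state (\ref{null}) are
\begin{align}
&g\,p_\alpha\tilde e_\alpha^*\tilde W^-
+p_\alpha\lambda_{\alpha\beta k}(\tilde E_kl_\beta+\tilde e_\beta E_k)
+p_\alpha\lambda'_{\alpha k}(\tilde d_kD_k+\tilde D_kd_k)\nonumber\\
&+\tfrac1{\sqrt2}\,p_\alpha\tilde\nu_\alpha^*(g\tilde W^3-g'\tilde B)
+\sqrt2\,e\,x_\gamma\sum_fQ_f\,\tilde f^*f .\label{vert}
\end{align}
The last sum runs over all charged chiral multiplets, including $H_u^+$. For the
state $q$ this sum is absent, and $q\cdot v^*=0$. The antisymmetry of $\lambda$
gives
\begin{equation}\label{anti}
v_\alpha m_{\alpha k}=0,\qquad
\lambda_{\alpha\beta k}v_\beta=-\sqrt2\,m_{\alpha k}.
\end{equation}

\paragraph{Neutral bosons.}
The $Z$ boson turns $q$ into itself. Since $q$ is massless, this loop gives no mass
term. The light neutral scalars lie along $V$ and do not couple to $q$. A loop of
heavy neutral scalars needs the propagator
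$\langle\tilde\nu^*\tilde\nu^*\rangle$, which violates hypercharge, and so
contributes only at order $v^2M/\mt^2$.

\paragraph{Heavy charged scalars and squarks.}
Doublet--singlet mixing is of order $vM/\mt^2$ and also contributes only to the
remainder. For a heavy scalar $F\to\ln(m_\phi^2/\mt^2)-1$, so the fermion line
reduces to a single entry of the mass matrix. For the doublets, whose charged
components are $(\tilde e_\alpha,-H_u^{+*})$, the function $F$ becomes the matrix
$\bar\cL=\cL-1+VV^\dagger$.

Without the photino term of (\ref{vert}), the only possible pairing is that of
$\tilde e^*\tilde W^-$ with $\tilde eE$. It vanishes because $\cC$ has no
$\tilde W^-E$ entry. Pairing each vertex of $q$ with the photino term of $p$ gives
\begin{align}
\tilde e^*\tilde W^-:&\quad
-e\,x_\gamma\,g^2v_u\,\bar\cL_{u\alpha}q_\alpha ,\label{T1}\\
\tilde E\,l:&\quad
\sqrt2\,e\,x_\gamma\,q_\alpha\lambda_{\alpha\beta k}\,m^*_{\beta k}
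\big[\ln(m_E^2/\mt^2)-1\big],\label{T2}\\
\tilde e\,E:&\quad
-\sqrt2\,e\,x_\gamma\,q_\alpha\lambda_{\alpha\beta k}\,
\bar\cL_{\beta\gamma}\,m^*_{\gamma k},\label{T3}\\
\tilde dD,\ \tilde Dd:&\quad
3\cdot\tfrac13\,\sqrt2\,e\,x_\gamma\,q_\alpha\lambda'_{\alpha k}\,m^*_{d_k}
\ln(m_D^2/m_Q^2).
\end{align}
In (\ref{T1}) we may replace $\bar\cL$ by $\cL$, because $q\cdot v^*=0$. The
constants in (\ref{T2}) and (\ref{T3}) cancel by (\ref{anti}). We obtain the first
three terms of (\ref{S}).

\paragraph{Goldstone and $W$ bosons.}
The field $\tilde e_\alpha$ contains $v_\alpha G^-/v$. The state $q$ therefore has
the single Goldstone vertex
\begin{equation}
-\frac{\sqrt2}{v}\,q_\alpha m_{\alpha k}\,G^-E_k .
\end{equation}
By (\ref{null}), the matching vertex of $p$ is
\begin{equation}
\frac{G^+}{v}\Big(g\,p\cdot v^*\,\tilde W^--\sqrt2\,e\,x_\gamma v_\gamma^*l_\gamma\Big)
=-\frac{2s\,x_\gamma}{v}\,G^+\sum_r\cC_{rW}f^-_r ,
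\end{equation}
where $f^-=(\tilde W^-,l_\alpha)$. In the $W$ loop, $q$ turns into
$q_\alpha l_\alpha$ with $g_1=g/\sqrt2$, and $p$ turns into $\tilde W^+$ with
$g_2=-gs\,x_\gamma$. The row vector $q_\alpha\cC_{\alpha\,\cdot}$ has only the
entries $q_\alpha m_{\alpha k}$. The two loops add up to
\begin{equation}
\frac{2\sqrt2\,s\,x_\gamma}{v^2}\,q_\alpha m_{\alpha k}
\Big[XF(X,0)-3M_W^2F(X,M_W^2)\Big]_{Wk}\, .
\end{equation}
Equation~(\ref{anti}) implies $X_{Wk}=0$, so constant and linear terms in $X$ drop
out. The bracket may then be replaced by $X\varphi(X)$, which gives the last term
of (\ref{S}). The total is finite and independent of the renormalization scale.

\paragraph{A check.}
In the $R$-conserving theory, the diagram (\ref{T1}) with $q$ replaced by
$\tilde H_d^0$ mixes this higgsino with the photino. Here
$\bar\cL_{u0}=-\sin\beta\cos\beta\,[\ln(m_A^2/\mt^2)-1]$. The mixing corresponds to
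a difference
\begin{equation}
\frac{2g^2\sin^2\beta}{16\pi^2}\Big(\ln\frac{m_A^2}{\mt^2}-1\Big)
\end{equation}
between the relative threshold corrections to the wino and bino couplings. Both the
logarithm and the constant agree with the difference of the $\sin^2\beta$ terms in
Eqs.~(16) and~(18) of~\cite{BGSS}.

\end{document}
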